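\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corI}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{obs}[theorem]{Observation}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\out}{\textup{Out}(F_n)}
\newcommand{\aut}{\textup{Aut}(F_n)}
\newcommand{\GL}{\textup{GL}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Automorphism Groups of Free Groups Have No Bicombings of Any Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for $n\geq 3$ no finite index subgroup of $\aut$ or $\out$ has an equivariant synchronous bicombing. This removes the hypothesis of subexponential length from a 1995 theorem of Bridson and Vogtmann. For $n\geq4$ we prove that $\aut$ and $\out$ have no boundedly asynchronous bicombing either. As a corollary, these groups are not asynchronously biautomatic.
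\end{abstract}

\maketitle

\section*{Introduction}

The groups $\aut$ and $\out$ are often compared with mapping class groups of surfaces, and one test of the comparison is how much nonpositive curvature they share. In a CAT(0) space a geodesic moves little when its endpoints move little. The coarse form of this property is a \emph{bicombing}: an equivariant choice of a path between any two elements of a group, such that paths with nearby endpoints travel close together. Mapping class groups are automatic \cite{Mo} and have bicombings by quasi-geodesics \cite{Ha}, \cite{DMS}, \cite{HHP}. A bicombing is useful even when its paths are very long. For instance, the solution of the conjugacy problem in \cite{GS} makes no use of their lengths.

The known results for free groups are negative. Gersten \cite{Ge} showed that $\aut$ for $n\geq3$ and $\out$ for $n\geq4$ are not CAT(0) groups. Bridson and Vogtmann \cite{BV1} showed that for $n\geq3$ neither group has a bicombing \emph{of subexponential length}, so neither is biautomatic. Their obstruction is area. Short combing paths fill loops efficiently, whereas certain loops in rank three require exponential area. The same lower bound on area holds in every rank $n\geq3$ (\cite{HM}, see also \cite{BV2}).

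This method cannot go further, because Hatcher and Vogtmann \cite{HV} proved that exponential area always suffices. It therefore leaves two problems open. The first is whether $\aut$ and $\out$ are bicombable at all. The second is whether they are \emph{asynchronously} biautomatic, where neighboring paths may be traversed at different speeds. Exponentially long paths are natural in the second problem: the group $BS(1,2)$ has exponential Dehn function and is asynchronously automatic \cite{ECH}.

We answer the first problem in every rank. The \emph{width} $\omega(r)$ of an equivariant family of paths measures how far apart, at equal times, two paths with adjacent endpoints can get when the ends of the first are at most $r$ apart. A synchronous bicombing has bounded width, and any family of geodesics has at most linear width.

\begin{thmA}
Let $n\geq3$ and let $\Gamma$ be a finite index subgroup of $\aut$ or $\out$. Then $\Gamma$ has no synchronous bicombing. Moreover, there is an $\epsilon>0$ such that every equivariant family of paths in $\Gamma$ has $\omega(r)>\epsilon r$ for infinitely many $r$.
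\end{thmA}

The restriction on $n$ is necessary, since $\textup{Out}(F_2)$ is virtually free and $\textup{Aut}(F_2)$ is CAT(0) \cite{PRW}.

An asynchronous bicombing is \emph{boundedly asynchronous} if its paths cannot go far away and then return to where they were (Definition \ref{def_async}).

\begin{thmB}
For $n\geq4$, neither $\aut$ nor $\out$ has a boundedly asynchronous bicombing.
\end{thmB}

\begin{corI}
For $n\geq4$, neither $\aut$ nor $\out$ is asynchronously biautomatic.
\end{corI}

Both proofs begin with the observation of Gersten and Short \cite{GS} that a combing path between two elements of a centralizer stays near that centralizer. We use it to confine paths to cosets of a group of transvections. We then push the endpoints through a sequence of cosets whose metrics are more and more stretched. A path moves a bounded amount at each push, and in the original metric these amounts become negligible. So the position of a point on the path is almost unchanged.

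In Theorem A this means that a path can never get far from its initial point. The automorphisms in that proof are the ones from which the loops of \cite{BV1} are built. In Theorem B there is no common clock, and we use a second, commuting group of transvections in its place. One symmetry forces a path to pass through a corner of a square, and another forces it to follow the diagonal that misses this corner. This argument needs involutions. We do not decide the asynchronous problem for $n=3$ or for torsion free subgroups of finite index, and we make no claim about one-sided combings.

The contents of the sections are as follows.
\begin{itemize}
\item Section 1 contains the definitions, and a lemma on involutions that replaces the observation of \cite{GS} in the asynchronous setting.
\item Section 2 proves Theorem A, using only the action on homology.
\item Section 3 identifies a product of two free groups in $\out$, up to finite index, with the centralizer of a finite set of involutions.
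\item Section 4 follows a point through the cosets of this product, and proves Theorem B and its corollary.
\item Section 5 has two applications. Handlebody groups of genus at least three are not bicombable. For $n\geq4$, the groups $\aut$ and $\out$ have no stable barycenters for pairs of points, unlike mapping class groups \cite{DMS}.
\end{itemize}

\emph{Conventions}: Automorphisms are composed from right to left. When we define an automorphism on a basis, the elements we do not mention are fixed. The same symbol denotes an automorphism and its outer class.

\section{Preliminaries}

\subsection*{Families of paths}
Let $\Gamma$ be a group with a finite symmetric generating set $S$. We write $|g|$ for word length and $d(g,h)=|g^{-1}h|$. A \emph{path} from $g$ to $h$ is a map $\gamma:\NN\to\Gamma$ with $\gamma(0)=g$, with $d(\gamma(i),\gamma(i+1))\leq1$, and with $\gamma(i)=h$ for all large $i$. Two pairs $(g,h)$ and $(g',h')$ are \emph{$c$-close} if $d(g,g')\leq c$ and $d(h,h')\leq c$.

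\begin{defn}[Width]
An \emph{equivariant family of paths} assigns to every pair $(g,h)$ a path $\gamma_{g,h}$ from $g$ to $h$, so that $\gamma_{fg,fh}=f\gamma_{g,h}$ for all $f\in\Gamma$. Its \emph{width} is
\[
\omega(r)=\max\, d\bigl(\gamma_{g,h}(i),\gamma_{g',h'}(i)\bigr),
\]
where the maximum is over all $i$ and all $1$-close pairs $(g,h)$, $(g',h')$ with $d(g,h)\leq r$. The family is a \emph{synchronous bicombing} if $\omega$ is bounded.
\end{defn}

By moving the endpoints one edge at a time, we see that for $c\in\NN$ and $c$-close pairs
\begin{equation}\label{chain}
d\bigl(\gamma_{g,h}(i),\gamma_{g',h'}(i)\bigr)\leq c\,\omega\bigl(d(g,h)+c\bigr).
\end{equation}

\subsection*{Asynchronous bicombings}
A path $\gamma$ \emph{$K$-follows} a path $\gamma'$ if there is a nondecreasing function $\alpha:\NN\to\NN$ with $d(\gamma(i),\gamma'(\alpha(i)))\leq K$ for all $i$. If $\gamma$ $K$-follows $\gamma'$ and $\gamma'$ $K'$-follows $\gamma''$, then $\gamma$ $(K+K')$-follows $\gamma''$.

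\begin{defn}\label{def_async}
An equivariant family of paths is a \emph{boundedly asynchronous bicombing} if there are $K\in\NN$ and a function $D:\NN\to\NN$ such that:
\begin{enumerate}
\item If $(g,h)$ and $(g',h')$ are $1$-close, then $\gamma_{g,h}$ $K$-follows $\gamma_{g',h'}$.
\item If $\gamma$ is in the family, $d(\gamma(i),\gamma(k))\leq r$, and $j$ lies between $i$ and $k$, then $d(\gamma(i),\gamma(j))\leq D(r)$.
\end{enumerate}
\end{defn}

The usual asynchronous fellow traveler property implies (1), and a departure function in the sense of \cite[Chapter 7]{ECH} gives (2). So Theorem B covers the usual definitions as well.

\begin{defn}
$\Gamma$ is \emph{asynchronously biautomatic} if there are a regular language $L\subseteq S^*$ mapping onto $\Gamma$ and a constant $K$ with the following property. Suppose $u,v\in L$, $s,s'\in S\cup\{1\}$ and $sus'=v$ in $\Gamma$. Then the path that starts at $s$ and reads $u$, and the path that starts at $1$ and reads $v$, are within distance $K$ at all times after nondecreasing surjective reparametrizations.
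\end{defn}

The next lemma is the standard shortening argument (compare \cite[Chapter 7]{ECH}).

\begin{lemma}\label{automatic}
An asynchronously biautomatic group has a boundedly asynchronous bicombing.
\end{lemma}

\begin{proof}
For each group element choose a shortest word of $L$ that represents it. Let $\gamma_{g,h}$ start at $g$ and read the word chosen for $g^{-1}h$. Condition (1) is immediate.

Fix a finite automaton accepting $L$. Consider the triples $(q,q',f)$ where $q,q'$ are states, $|f|\leq r$, and some word representing $f$ leads from $q$ to $q'$. There are finitely many of them. Choose one such word for each triple, and let $D(r)$ be the largest of their lengths. Suppose a subword of a shortest representative evaluates to an element of length at most $r$. Then the subword has at most $D(r)$ letters, since otherwise we could replace it with a shorter one and remain in $L$. This gives (2).
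\end{proof}

\subsection*{Involutions}
If an element nearly fixes both ends of a path in a synchronous bicombing, it nearly fixes every point of the path. In the asynchronous case it could instead slide the path along itself. An involution cannot do this.

\begin{lemma}\label{involution}
Consider a boundedly asynchronous bicombing of $\Gamma$ and let $r\in\NN$. Suppose $\zeta\in\Gamma$ satisfies $\zeta^2=1$, $d(g,\zeta g)\leq r$ and $d(h,\zeta h)\leq r$. Then every point $f$ of $\gamma_{g,h}$ satisfies
\[
d(f,\zeta f)\leq Kr+D(2Kr).
\]
\end{lemma}

\begin{proof}
Let $\gamma=\gamma_{g,h}$. It $Kr$-follows $\gamma_{\zeta g,\zeta h}=\zeta\gamma$, say by way of the function $\alpha$. Given $i$, put $j=\alpha(i)$ and $k=\alpha(j)$. Since $\alpha$ is nondecreasing, $j$ lies between $i$ and $k$. Since $\zeta^2=1$,
\[
d(\gamma(i),\gamma(k))\leq d(\gamma(i),\zeta\gamma(j))+d(\gamma(j),\zeta\gamma(k))\leq 2Kr .
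\]
Hence $d(\gamma(i),\gamma(j))\leq D(2Kr)$, and
\[
d(\gamma(i),\zeta\gamma(i))\leq d(\gamma(i),\zeta\gamma(j))+d(\gamma(j),\gamma(i))\leq Kr+D(2Kr).\qedhere
\]
\end{proof}

We will apply this to pairs $(1,h)$ where $h$ commutes with $\zeta$. For these we may take $r=|\zeta|$, whatever $h$ is.

\section{Equivariant families of paths are wide}

In this section $\|\cdot\|$ is the Euclidean norm on $\RR^n$, or the corresponding operator norm. Let $\xi:\RR^n\to\RR$ be the last coordinate and let $W=\ker\xi$. For $w\in W\cap\ZZ^n$ define $E_w\in\GL_n(\ZZ)$ by $E_w(y)=y+\xi(y)w$.

\begin{theorem}\label{criterion}
Let $\Gamma$ be a finitely generated group and $\pi:\Gamma\to\GL_n(\ZZ)$ a homomorphism. Suppose there are elements $\ell_1,\dots,\ell_{n-1},\rho,t\in\Gamma$, a linear map $\chi:W\to\RR$ and a number $\lambda>1$ such that:
\begin{enumerate}
\item $\pi(\ell_j)=E_{w_j}$, where $w_1,\dots,w_{n-1}$ are linearly independent.
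\item $\pi(\rho)=E_{w_0}$, where $\chi(w_0)\neq0$.
\item $\pi(t)$ preserves $W$, and $\chi(\pi(t)y)=\lambda\chi(y)$ for $y\in W$.
\item Each $\ell_j$ commutes with $t^k\rho t^{-k}$ for all $k\geq0$.
\end{enumerate}
Then there is an $\epsilon>0$ such that every equivariant family of paths in $\Gamma$ has $\omega(r)>\epsilon r$ for infinitely many $r$.
\end{theorem}

Fix $\beta>0$ so that $\|\pi(g)\|\leq e^{\beta|g|}$ for all $g\in\Gamma$. We first show that if the $\ell_j$ nearly fix $g$, then $\pi(g)^{-1}$ cannot shrink $W$ by much.

\begin{lemma}\label{no_shrink}
There is a $C>0$ such that if $d(g,\ell_jg)\leq r$ for all $j$, then for every $y\in W$
\[
|\chi(y)|\leq Ce^{(n-2)\beta r}\,\|\pi(g)^{-1}y\| .
\]
\end{lemma}

\begin{proof}
Let $P=\pi(g)$ and $w_j'=P^{-1}w_j$. The operator $P^{-1}E_{w_j}P-I$ sends a vector $y$ to $\xi(Py)w_j'$, so its norm is $\|\xi\circ P\|\,\|w'_j\|$. This norm is at most $2e^{\beta r}$, because $|g^{-1}\ell_jg|\leq r$. The functional $\xi\circ P$ is nonzero and has integer coefficients. Therefore $\|w'_j\|\leq2e^{\beta r}$.

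The $w_j'$ are independent integer vectors, so their Gram determinant is a positive integer. Thus the parallelepiped they span has $(n-1)$-volume at least $1$. Let $y=\sum y_jw_j\in W$. Replacing the edge $w'_j$ with $P^{-1}y$ multiplies the volume by $|y_j|$. Hence $|y_j|\leq(2e^{\beta r})^{n-2}\|P^{-1}y\|$, and we may take $C=2^{n-2}\sum_j|\chi(w_j)|$.
\end{proof}

Next we give each element of $\Gamma$ a position in the affine hyperplane $\{\xi=1\}$.

\begin{defn}[Position]
For $g\in\Gamma$, let $\mathbf e$ be the first standard basis vector for which the integer $\xi(\pi(g)\mathbf e)$ is nonzero. Set
\[
\nu(g)=\frac{\pi(g)\mathbf e}{\xi(\pi(g)\mathbf e)} .
\]
\end{defn}

For all $g,g'\in\Gamma$ we have $\|\pi(g)^{-1}\nu(g')\|\leq\|\pi(g^{-1}g')\|$. Consequently
\begin{equation}\label{position}
\nu(g)-\nu(g')\in W,\qquad \|\pi(g)^{-1}(\nu(g)-\nu(g'))\|\leq2e^{\beta d(g,g')} .
\end{equation}
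Since $\xi\circ E_{w_0}=\xi$, we also have $\nu(\rho g)=\nu(g)+w_0$.

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $c$ be the largest word length among $\ell_1,\dots,\ell_{n-1},\rho,t$, and put
\[
\epsilon=\frac{\log\lambda}{4(n-1)\beta c^2}.
\]
Suppose that some equivariant family has $\omega(r)\leq\epsilon r$ for all large $r$. For $k\geq0$ let $\gamma_k$ be its path from $t^{-k}$ to $\rho t^{-k}$, and put
\[
r_k=c\,\omega\bigl((2k+2)c\bigr),\qquad \eta_k=4C\lambda^{-k}e^{(n-1)\beta r_k}.
\]
For large $k$ we have $(n-1)\beta r_k\leq\frac{k+1}{2}\log\lambda$. Hence $\sum\eta_k<\infty$.

The ends of $\gamma_k$ are at most $(2k+1)c$ apart, and they are $c$-close to the ends of $\gamma_{k+1}$. By (\ref{chain}),
\begin{equation}\label{next_level}
d(\gamma_k(i),\gamma_{k+1}(i))\leq r_k\quad\text{for all } i.
\end{equation}
The path $t^k\gamma_k$ joins $1$ to $t^k\rho t^{-k}$. By (4), each $\ell_j$ moves both of its ends by at most $c$. By equivariance and (\ref{chain}), $\ell_j$ moves each of its points by at most $r_k$.

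Let $g=\gamma_k(i)$, let $g'$ be arbitrary, and put $y=\nu(g)-\nu(g')$. Apply Lemma \ref{no_shrink} to the element $t^kg$ and the vector $\pi(t)^ky$. Using (3) and (\ref{position}) we obtain
\begin{equation}\label{small_move}
\bigl|\chi\bigl(\nu(\gamma_k(i))-\nu(g')\bigr)\bigr|\leq 2C\lambda^{-k}e^{(n-2)\beta r_k}\,e^{\beta d(\gamma_k(i),g')} .
\end{equation}

Define the progress of $\gamma_k$ at time $i$ to be
\[
\Delta_k(i)=\chi\bigl(\nu(\gamma_k(i))-\nu(\gamma_k(0))\bigr).
\]
By (\ref{next_level}) and (\ref{small_move}), used at the times $i$ and $0$, we have $|\Delta_k(i)-\Delta_{k+1}(i)|\leq\eta_k$. By (\ref{small_move}) with $g'=\gamma_k(0)$ we have $|\Delta_k(i)|\leq\eta_ke^{\beta i}$. So for each fixed $i$, $\Delta_k(i)\to0$ as $k\to\infty$. Summing the differences gives
\[
|\Delta_k(i)|\leq\sum_{j\geq k}\eta_j\quad\text{for all $k$ and all $i$.}
\]
Choose $k$ so that the right side is less than $|\chi(w_0)|$. Then choose $i$ so large that $\gamma_k(i)=\rho t^{-k}$. For this $i$ we have $\Delta_k(i)=\chi(w_0)$, a contradiction.
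\end{proof}

\begin{proof}[Proof of Theorem A]
Let $a_1,\dots,a_{n-1},x$ be a basis of $F_n$, and let $\pi$ be the action on $H_1(F_n)=\ZZ^n$ in this basis. Consider the automorphisms
\[
x\mapsto a_jx,\qquad\quad x\mapsto xa_1,\qquad\quad (a_1,a_2)\mapsto(a_1^2a_2,\ a_1a_2).
\]
Let $\ell_j$, $\rho$ and $t$ respectively be positive powers of these that lie in $\Gamma$. Let $\chi$ vanish on $a_3,\dots,a_{n-1}$, and let its values on $a_1,a_2$ form a positive eigenvector of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Conditions (1)--(3) of Theorem \ref{criterion} hold.

The automorphism $t^k\rho t^{-k}$ fixes every $a_j$ and multiplies $x$ on the right by a word in $a_1,a_2$. The automorphisms $\ell_j$ multiply $x$ on the left. So (4) holds too.
\end{proof}

\section{The twist subgroup is almost a centralizer}

In this section and the next, $n\geq4$ and $\Gamma$ is $\aut$ or $\out$. We give $\out$ the generating set induced from $\Gamma$, so the projection $\Gamma\to\out$ does not increase distances. We write $N_R(X)$ for the closed $R$-neighborhood of $X\subseteq\out$.

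Fix a basis $a,b,x,z_1,\dots,z_{n-3}$ of $F_n$. Let $A=\gen{a,b}$, with word length $|\cdot|_A$.

\begin{defn}[The twist subgroup]
For $p,q\in A$ let $\tau(p,q)$ be the automorphism $x\mapsto p^{-1}xq$. These automorphisms form a group $T$, and $\tau:A\times A\to T$ is an isomorphism.
\end{defn}

We extend automorphisms of $A$ to $F_n$ by fixing $x$ and the $z_i$. Let $\kappa$ be the involution $x\mapsto x^{-1}$. For $\alpha\in\textup{Aut}(A)$,
\begin{equation}\label{conj}
\alpha\,\tau(p,q)\,\alpha^{-1}=\tau(\alpha(p),\alpha(q)),\qquad \kappa\,\tau(p,q)\,\kappa=\tau(q,p).
\end{equation}

\begin{obs}\label{proper}
An inner automorphism that fixes $A$ pointwise is trivial, so $T$ embeds in $\out$. Balls in $\out$ are finite. Hence a bound on the length of $\tau(p,q)$ in $\out$ gives a bound on $|p|_A$ and $|q|_A$, and conversely.
\end{obs}

For $1\leq i\leq n-3$ and $y\in\{1,a,b\}$, let $\zeta_{i,y}$ be the automorphism $z_i\mapsto yz_i^{-1}y$. Each $\zeta_{i,y}$ is an involution and commutes with $T$. Denote the set of these involutions by $Z$. To compute its centralizer we need a well known fact.

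\begin{lemma}\label{complement}
Let $B$ be a free group. If $B$ and $w$ generate $B*\gen z$, then $w\in Bz^{\pm1}B$.
\end{lemma}

\begin{proof}
After multiplying by elements of $B$ we may assume that the reduced word $w$ begins and ends with $z^{\pm1}$. Every nonzero power of $w$ then has the same property, and contains at least as many letters $z^{\pm1}$ as $w$. There is no cancellation in an alternating product of such powers and nontrivial elements of $B$. Such a product can equal $z$ only if $w=z^{\pm1}$.
\end{proof}

\begin{prop}\label{centralizer}
The centralizer of $Z$ in $\out$ is contained in the union of four right cosets of $T$.
\end{prop}

\begin{proof}
Let $\Psi\in\out$ commute with $Z$. Fix $i$, and write $z=z_i$ and $\zeta=\zeta_{i,1}$. Let $B=B_i$ be the subgroup generated by the basis elements other than $z$.

We first find a representative of $\Psi$ that commutes with $\zeta$. The preimage of $\gen\zeta<\out$ in $\aut$ is $H=F_n\rtimes\gen{\zeta}$. The relation $\zeta z\zeta=z^{-1}$ says that $\zeta'=z\zeta$ has order two, so
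\[
H=(B\times\gen\zeta)*\gen{\zeta'} .
\]
Every involution of this free product is conjugate to $\zeta$ or to $\zeta'$. The centralizer of $\zeta$ in $H$ is $B\times\gen\zeta$, while that of $\zeta'$ is finite. A representative $\psi$ of $\Psi$ normalizes $H$. Hence $\psi\zeta\psi^{-1}$ is conjugate to $\zeta$ in $H$, and the conjugator can be taken in $F_n$. After changing the representative, $\psi$ commutes with $\zeta$.

Now $\psi$ preserves the fixed subgroup of $\zeta$, which is $B$. By Lemma \ref{complement}, $\psi(z)=pz^{\delta}q$ with $p,q\in B$ and $\delta=\pm1$. The equation $\psi\zeta(z)=\zeta\psi(z)$ reads $q^{-1}z^{-\delta}p^{-1}=pz^{-\delta}q$, so $q=p^{-1}$. Composing with conjugation by $p^{-1}$, we get a representative $\psi_i$ of $\Psi$ and a sign $\delta_i$ with
\[
\psi_i(B_i)=B_i,\qquad \psi_i(z_i)=z_i^{\delta_i}.
\]

Let $y\in\{a,b\}$. The automorphisms $\psi_i\zeta_{i,y}$ and $\zeta_{i,y}\psi_i$ differ by an inner automorphism and agree on the nonabelian group $B_i$. So they are equal. Evaluating them on $z$ gives
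\[
\psi_i(y)\,z^{-\delta_i}\,\psi_i(y)=y^{\delta_i}z^{-\delta_i}y^{\delta_i},
\]
and therefore $\psi_i(y)=y^{\delta_i}$.

Finally we let $i$ vary. The representatives $\psi_i$ and $\psi_j$ differ by an inner automorphism that takes $a^{\delta_i},b^{\delta_i}$ to $a^{\delta_j},b^{\delta_j}$. Thus $\delta_i=\delta_j$ and this inner automorphism is trivial. So there are a single representative $\psi$ and a single sign $\delta$. The automorphism $\psi$ preserves both $A$ and $\bigcap_iB_i=A*\gen x$. By Lemma \ref{complement}, $\psi(x)\in Ax^{\delta'}A$ for a sign $\delta'$. Let $\psi_{\delta,\delta'}$ raise $x$ to the power $\delta'$ and every other basis element to the power $\delta$. Then $\psi\in T\psi_{\delta,\delta'}$.
\end{proof}

\begin{cor}\label{near_T}
For every $r$ there is an $R$ such that if $g\in\out$ and $d(g,\zeta g)\leq r$ for all $\zeta\in Z$, then $g\in N_R(T)$.
\end{cor}

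\begin{proof}
For such $g$ the tuple $(g^{-1}\zeta g)_{\zeta\in Z}$ takes finitely many values. Choose one element for each value. If $g_0$ is the chosen element with the same tuple as $g$, then $gg_0^{-1}$ centralizes $Z$. So $g\in T\psi_{\delta,\delta'}g_0$. Let $R$ be the largest length of the finitely many elements $\psi_{\delta,\delta'}g_0$.
\end{proof}

\section{There are no boundedly asynchronous bicombings}

\subsection{Following a point from coset to coset}
We isolate the properties of combing paths that we need, since they will be used again in Section 5.

\begin{defn}
A \emph{confined system} assigns to every pair $(g,h)\in\Gamma\times\Gamma$ a nonempty set $\Sigma(g,h)\subseteq\out$, so that for some constants $K$ and $R$:
\begin{enumerate}
\item $\Sigma(fg,fh)=f\,\Sigma(g,h)$ for all $f\in\Gamma$.
\item $\Sigma(g,h)\subseteq N_K(\Sigma(g',h'))$ whenever $(g,h)$ and $(g',h')$ are $1$-close.
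\item $\Sigma(1,t)\subseteq N_R(T)$ for all $t\in T$.
\end{enumerate}
\end{defn}

Let $\phi$ be the automorphism $b\mapsto ba$. For $k\in\ZZ$ let $\chi_k:A\to\ZZ$ be the homomorphism with $\chi_k(a)=1$ and $\chi_k(b)=k$. Then
\begin{equation}\label{chi}
\chi_{l}\circ\phi^k=\chi_{l+k},\qquad |\chi_l(p)|\leq\max\{1,|l|\}\,|p|_A .
\end{equation}
Given positive integers $N$ and $m$, put
\[
v=(ba^{-N})^m .
\]
This word has length $(N+1)m$, but $\phi^N(v)=b^m$ is much shorter. Note that $\chi_N(v)=0$. The next proposition says that we can erase $v$ from either end of a pair at a small cost in $\chi_N$.

\begin{prop}\label{transport}
Let $\Sigma$ be a confined system. For every $R_0$ there is an $M$ such that the following holds for all $N,m\geq1$. Let $t\in T$, and let $s,s'\in T$ be elements both of whose coordinates lie in $\{1,v\}$. Suppose $\Sigma(1,sts')$ has a point within $R_0$ of $\tau(p,q)$. Then $\Sigma(1,\phi^Nt\phi^{-N})$ has a point within $R$ of some $\tau(p',q')$ with
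\[
|\chi_0(p')-\chi_N(p)|\leq M(N^2+m),\qquad |\chi_0(q')-\chi_N(q)|\leq M(N^2+m).
\]
\end{prop}

\begin{proof}
For $0\leq j\leq m$ let $s_j$ and $s'_j$ be obtained from $s$ and $s'$ by replacing $v$ with $(ba^{-N})^j$. Define pairs $P_0,\dots,P_{N+m}$ by
\[
\begin{array}{ll}
P_k=(\phi^{-k},\ sts'\phi^{-k}) & \text{for } 0\leq k\leq N,\\[0.15cm]
P_{N+j}=(s_j\phi^{-N},\ st\,s'_{m-j}\phi^{-N}) & \text{for } 0\leq j\leq m .
\end{array}
\]
The two formulas for $P_N$ agree. In each of the first $N$ steps both entries are multiplied on the right by $\phi^{-1}$. Since $\phi^N(ba^{-N})=b$, in each of the last $m$ steps the entries are multiplied on the right by elements of $T$ with coordinates in $\{1,b,b^{-1}\}$. So consecutive pairs are $c$-close, where $c\in\NN$ depends only on the generating set of $\Gamma$.

Put $k_i=\min\{i,N\}$. Both entries of $P_i$ lie in the coset $T\phi^{-k_i}=\phi^{-k_i}T$. By properties (1) and (3),
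\[
\Sigma(P_i)\subseteq N_R(T\phi^{-k_i}).
\]
Start from the given point of $\Sigma(P_0)$. Using (2), choose a point in each $\Sigma(P_{i+1})$ within $cK$ of the point chosen in $\Sigma(P_i)$. Let $(p_0,q_0)=(p,q)$. For $i\geq1$ choose $(p_i,q_i)$ so that
\[
g_i=\tau(p_i,q_i)\phi^{-k_i}
\]
is within $R$ of the $i$-th point. Define $g_0$ by the same formula. Then $d(g_i,g_{i+1})\leq cK+2R+R_0$. By (\ref{conj}),
\[
g_i^{-1}g_{i+1}=\tau\bigl(\phi^{k_i}(p_i^{-1}p_{i+1}),\ \phi^{k_i}(q_i^{-1}q_{i+1})\bigr)\,\phi^{k_i-k_{i+1}},
\]
and the last factor is $1$ or $\phi^{-1}$. Observation \ref{proper} gives a constant $M$, independent of $N,m,s,s',t,p,q$, such that
\[
|\phi^{k_i}(p_i^{-1}p_{i+1})|_A\leq M,\qquad |\phi^{k_i}(q_i^{-1}q_{i+1})|_A\leq M .
\]
Since $\chi_N=\chi_{N-k_i}\circ\phi^{k_i}$, we get from (\ref{chi}) that
\[
|\chi_N(p_{i+1})-\chi_N(p_i)|\leq
\begin{cases} MN & \text{if } i<N,\\ M & \text{if } i\geq N.\end{cases}
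\]
Therefore $|\chi_N(p_{N+m})-\chi_N(p)|\leq M(N^2+m)$, and likewise for $q$.

The last pair is $(s\phi^{-N},st\phi^{-N})$. Left multiplication by $\phi^Ns^{-1}$ takes it to $(1,\phi^Nt\phi^{-N})$. Write $s=\tau(y,y')$. The same multiplication takes $g_{N+m}$ to $\tau(p',q')$, where
\[
p'=\phi^N(y^{-1}p_{N+m}),\qquad q'=\phi^N(y'^{-1}q_{N+m}).
\]
As $\chi_N(y)=\chi_N(y')=0$, we have $\chi_0(p')=\chi_N(p_{N+m})$ and $\chi_0(q')=\chi_N(q_{N+m})$.
\end{proof}

\subsection{Symmetric paths follow the diagonal}
For the rest of this section suppose that $\Gamma$ has a boundedly asynchronous bicombing. Let $\Sigma(g,h)$ be the image of $\gamma_{g,h}$ in $\out$.

\begin{lemma}\label{confined}
$\Sigma$ is a confined system.
\end{lemma}

\begin{proof}
Properties (1) and (2) follow from Definition \ref{def_async}. Each $\zeta\in Z$ is an involution commuting with $T$. By Lemma \ref{involution}, it moves the points of $\gamma_{1,t}$ by an amount that is bounded independently of $t\in T$. Corollary \ref{near_T} now gives (3).
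\end{proof}

Let $\theta$ be the involution $a\mapsto a^{-1}$. It commutes with $\kappa$ and preserves $|\cdot|_A$.

\begin{lemma}\label{diagonal}
There is an $M_1$ with the following property. Let $\alpha\in\{1,\theta\}$, and let $t\in T$ commute with $\alpha\kappa$. If $\tau(p,q)$ is within $R$ of a point of $\Sigma(1,t)$, then $|q^{-1}\alpha(p)|_A\leq M_1$.
\end{lemma}

\begin{proof}
Put $\iota=\alpha\kappa$. By Lemma \ref{involution}, $\iota$ moves the points of $\Sigma(1,t)$ a uniformly bounded distance, so the same is true of $\tau(p,q)$. Hence
\[
\tau(p,q)^{-1}\,\iota\,\tau(p,q)\,\iota=\tau\bigl(p^{-1}\alpha(q),\ q^{-1}\alpha(p)\bigr)
\]
has uniformly bounded length. Apply Observation \ref{proper}.
\end{proof}

Let $u=\theta(v)=(ba^N)^m$.

\begin{lemma}\label{corner}
There is an $R_0$, independent of $N$ and $m$, such that $\Sigma(1,\tau(uv,vu))$ has a point within $R_0$ of $\tau(u,v)$.
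\end{lemma}

\begin{proof}
Choose $\tau(p_i,q_i)$ within $R$ of the image of the $i$-th point of the path, so that the sequence $p_i$ starts at $1$ and ends at $uv$. Consecutive elements $\tau(p_i,q_i)$ are at most $2R+1$ apart. By Observation \ref{proper}, $|p_i^{-1}p_{i+1}|_A\leq M_2$ for a uniform $M_2$.

The product $uv$ is reduced as written. So in the Cayley tree of $A$ the vertex $u$ lies on the segment $[1,uv]$, and hence on one of the segments $[p_i,p_{i+1}]$. For this $i$ we have $|u^{-1}p_i|_A\leq M_2$. Applying $\theta$ gives $|v^{-1}\theta(p_i)|_A\leq M_2$.

Since $\theta$ exchanges $u$ and $v$, the element $\tau(uv,vu)$ commutes with $\theta\kappa$ by (\ref{conj}). Lemma \ref{diagonal} then gives $|v^{-1}q_i|_A\leq M_1+M_2$. So $\tau(p_i,q_i)$ is uniformly close to $\tau(u,v)$.
\end{proof}

The idea now is to erase $v$ from the end of the first coordinate and from the beginning of the second. What remains is a path from $\tau(1,1)$ to $\tau(u,u)$ which, as measured by $\chi_N$, visits the corner $\tau(u,1)$. But this path is symmetric under $\kappa$.

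\begin{proof}[Proof of Theorem B]
Let $t=\tau(u,u)$, $s=\tau(1,v)$ and $s'=\tau(v,1)$, so that $sts'=\tau(uv,vu)$. By Lemmas \ref{confined} and \ref{corner}, Proposition \ref{transport} applies with $(p,q)=(u,v)$. We have $\chi_N(u)=2Nm$ and $\chi_N(v)=0$. So $\Sigma(1,\phi^Nt\phi^{-N})$ has a point within $R$ of some $\tau(p',q')$ with
\[
\chi_0(p')-\chi_0(q')\geq 2Nm-2M(N^2+m).
\]
The element $\phi^Nt\phi^{-N}=\tau(\phi^N(u),\phi^N(u))$ commutes with $\kappa$. By Lemma \ref{diagonal} with $\alpha=1$, the left side is at most $M_1$. The constants $M$ and $M_1$ do not depend on $N$ or $m$. Taking $m=N^2$ gives
\[
2N^3\leq4MN^2+M_1
\]
for every $N$, which is false.
\end{proof}

The Corollary follows from Theorem B and Lemma \ref{automatic}.

\section{Applications}

\subsection{Handlebody groups}
Let $\mathcal H_n$ be the mapping class group of a handlebody $V$ of genus $n$. It is finitely generated \cite{Su}, and restriction to $\partial V$ embeds it in the mapping class group of $\partial V$. Hamenst\"adt and Hensel \cite{HH} proved that $\mathcal H_2$ is biautomatic, and that $\mathcal H_n$ has exponential Dehn function for $n\geq3$. We use their construction of commuting handle slides on the two sides of an interval bundle.

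\begin{theorem}
For $n\geq3$, the conclusions of Theorem A hold for every finite index subgroup of $\mathcal H_n$.
\end{theorem}

\begin{proof}
Let $Y$ be a torus with one boundary component, and fix a collar of $\partial Y$. Attach $n-3$ one-handles to $Y\times[0,1]$ along discs in $\partial Y\times(0,1)$, and call the result $V'$. Obtain $V$ from $V'$ by attaching one more handle along discs $D_0\subset Y\times\{0\}$ and $D_1\subset Y\times\{1\}$ that lie over the collar. Let $\pi$ be the action on $H_1(V)=H_1(V')\oplus\ZZ$, so that $W=H_1(V';\RR)$.

Sliding a foot of the last handle around a simple loop in $\partial V'$ of class $w$ acts on $H_1(V)$ as $E_{\pm w}$. On $\partial V$ the slide is supported near the loop and the foot. Let $\rho$ slide $D_1$ around a nonseparating loop in $Y\times\{1\}$. Let $\ell_1,\dots,\ell_{n-1}$ slide $D_0$ around loops that miss $Y\times\{1\}$ and form a basis of $H_1(V')$.

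Let $f$ be a homeomorphism of $Y$ that fixes the collar pointwise and acts on $H_1(Y)$ by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Let $t$ be $f\times\textup{id}$, extended by the identity over the handles. Define $\chi$ as in the proof of Theorem A. It is nonzero on every nonzero class of $H_1(Y;\ZZ)$, because its slope is irrational.

On $\partial V$ the map $t^k\rho t^{-k}$ is supported in $Y\times\{1\}$, and the $\ell_j$ are supported away from it. So they commute, and all the hypotheses of Theorem \ref{criterion} hold. They continue to hold when the elements are replaced by positive powers, which handles the finite index subgroups.
\end{proof}

\subsection{Barycenters}
Durham, Minsky and Sisto \cite[Corollary F]{DMS} showed that mapping class groups have coarsely equivariant stable barycenters for any fixed number of points (see also \cite{HHP}). For automorphism groups of free groups this already fails for two points.

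\begin{defn}
A \emph{stable midpoint map} on $\Gamma$ is a map $\mu:\Gamma\times\Gamma\to\Gamma$ for which the three distances
\[
d(\mu(g,h),\mu(h,g)),\qquad d(f\mu(g,h),\mu(fg,fh)),\qquad d(\mu(g,h),\mu(g',h'))
\]
are uniformly bounded, over all $f\in\Gamma$ and all $1$-close pairs $(g,h)$, $(g',h')$.
\end{defn}

\begin{theorem}
For $n\geq4$, neither $\aut$ nor $\out$ has a stable midpoint map.
\end{theorem}

\begin{proof}
Suppose $\mu$ is one. Replacing $\mu(g,h)$ with $g\mu(1,g^{-1}h)$ changes it by a bounded amount and makes it exactly equivariant. Let $\Sigma(g,h)$ consist of the image of $\mu(g,h)$ in $\out$. For $\zeta\in Z$ and $t\in T$, the point $\zeta\mu(1,t)=\mu(\zeta,t\zeta)$ is uniformly close to $\mu(1,t)$. By Corollary \ref{near_T}, $\Sigma$ is a confined system.

Let $\sigma$ exchange $a$ and $b$. For $w\in A$ put $t_w=\tau(1,w\sigma(w)^{-1})$. We claim that $\Sigma(1,t_w)$ is within $R_0$ of $\tau(1,w)$, where $R_0$ does not depend on $w$.

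The element $f=t_w\sigma$ takes the pair $(1,t_w)$ to $(t_w\sigma,\sigma)$, which is $|\sigma|$-close to $(t_w,1)$. So $f$ moves $\mu(1,t_w)$ a uniformly bounded distance. Let $\tau(p,q)$ be within $R$ of $\Sigma(1,t_w)$, and put $y=w^{-1}q$. Then
\[
\tau(p,q)^{-1}f\,\tau(p,q)=\tau\bigl(p^{-1}\sigma(p),\ y^{-1}\sigma(y)\bigr)\,\sigma
\]
has uniformly bounded length. A nontrivial reduced word in $A$ and its image under $\sigma$ begin with different letters. Thus $|p^{-1}\sigma(p)|_A=2|p|_A$ and $|y^{-1}\sigma(y)|_A=2|y|_A$. Observation \ref{proper} proves the claim.

Now let $v=(ba^{-N})^m$ and $w=\sigma(v)^{-1}$. Put $t=\tau(1,w)$ and $s=\tau(1,v)$. Then $t_w=ts$ and $t_v=st$. By the claim, $\Sigma(1,ts)$ is within $R_0$ of $\tau(1,w)$, and $\Sigma(1,st)$ is within $R_0$ of $\tau(1,v)$. Apply Proposition \ref{transport} to both pairs. The single point $\Sigma(1,\phi^Nt\phi^{-N})$ is within $R$ of both resulting elements of $T$. By Observation \ref{proper} there is a constant $M'$, independent of $N$ and $m$, such that
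\[
m(N^2-1)=|\chi_N(w)-\chi_N(v)|\leq2M(N^2+m)+M'.
\]
This fails when $m=N^2$ and $N$ is large.
\end{proof}

\end{document}
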